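\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Non-magnetic impurities in gapped $S=1/2$ Heisenberg
antiferromagnets: local moment formation at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-magnetic impurity binds a local moment in every
unfrustrated $S=1/2$ Heisenberg antiferromagnet with a unique gapped ground
state, in any dimension and at arbitrary coupling. If the lattice stays
connected around the impurity, the moment is a single doublet, separated
from all other states by a gap independent of the system size. Its spin
density is bounded by the sub-gap susceptibility of the pure system. The
exchange between two moments is unfrustrated and exponentially small in
their distance. No spectral assumption is made on the doped system. For
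vacancies and domain walls in the dimerized chain the results hold
unconditionally at every non-zero dimerization.
\end{abstract}

\maketitle

Small amounts of Zn or Si produce magnetic moments and antiferromagnetic
order in the spin-Peierls compound CuGeO$_3$~\cite{hase,regnault}, and Zn
does the same in the two-leg ladder SrCu$_2$O$_3$~\cite{azuma}.
Ng~\cite{ng} explained the moments in CuGeO$_3$ with a non-linear sigma model
treated at large $N$. He found a spin $1/2$ at each boundary between regions
of opposite dimerization, and obtained an unfrustrated exchange between these
spins in second order perturbation theory. Related pictures came from
bosonization~\cite{fukuyama} and, for ladders, from Sigrist and
Furusaki~\cite{sigrist}. Numerical work supports them in particular
models~\cite{martins,sandvik}. A spin gap alone is not expected to be enough,
since a host with deconfined spinons may let the released spin
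escape~\cite{sachdev,doretto,ansari}. Existing theorems do not decide which
case occurs. They show that a local perturbation acts locally if the gap is
assumed to stay open while it is switched on~\cite{bmns,drs}. Without that
assumption they need a weakly interacting~\cite{yarotsky,htw} or an
invertible frustration-free~\cite{bddf} host, and they then control the state
only far from the perturbation.

In this paper we show that a gap in the host and the absence of frustration
together force the moment to form. We consider
\begin{equation}
H=\sum_{\{x,y\}}J_{xy}\Big(\vec S_x\cdot\vec S_y-\frac14\Big)
=-\sum_{\{x,y\}}J_{xy}\Pi_{xy}
\end{equation}
on a finite lattice, where $\Pi_{xy}$ is the singlet projector. Put
$\epsilon_x=+1$ on sublattice $A$ and $\epsilon_x=-1$ on sublattice $B$.
Every non-zero coupling joins $A$ to $B$ and lies in $[J_0,1]$, with $J_0>0$.
At most $K(1+r)^\nu$ sites lie within graph distance $r$ of any site. We
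assume that $H$ has a unique ground state and a gap at least
$\Delta\in(0,1]$. No periodicity is needed.

An {\em impurity} is any change $H\to H'$ of the couplings inside a set $D$
of at most $K$ sites, with the new couplings obeying the same rules. Sites
left without bonds are vacancies. We require the remaining sites of $D$ to be
connected by bonds of $H'$ within $D$, and we ignore components of the host
that do not meet $D$. Let $q$ be the sum of $\epsilon_x$ over the non-vacant
sites, with the labels chosen so that $q\ge0$. By the Lieb--Mattis
theorem~\cite{lm} the host has $\sum_x\epsilon_x=0$, so one vacancy gives
$q=1$, and the ground states of $H'$ form one multiplet of spin $q/2$. That
theorem does not say where the spin is, or how close the next level lies.
Write $r$ for the distance from $x$ to $D$. Below, $c$ and $C$ denote positive
constants that depend only on $\Delta,J_0,K,\nu$. Our results are as follows.

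(A) Every state whose mean energy is at most $\eta$ above the ground energy
$E'$ of $H'$ satisfies
\begin{equation}
|\av{\vec S_x}|\le C\big(\sqrt\eta+e^{-cr}\big).
\label{resA}
\end{equation}

(B) Every excited multiplet of $H'$ with spin at least $q/2$ has energy at
least $E'+c$. For $q=0$ and $q=1$ this covers all excited states.

(C) For $0<\alpha\le c$, the ground state with $S^z_{\rm tot}=q/2$ satisfies
\begin{equation}
0\le\epsilon_x\av{S^z_x}\le C_\alpha\sum_{v\in D}\epsilon_x\epsilon_v
\int_{-\infty}^{\infty}d\tau\,e^{\alpha\tau}
\av{\vec S_x(0)\cdot\vec S_v(\tau)}_{\rm host},
\label{resC}
\end{equation}
where $\tau$ is imaginary time and $C_\alpha$ also depends on $\alpha$. The
integral is the susceptibility of the {\em pure} system at the real frequency
$\alpha$.

(D) Take $n$ impurities with imbalances $q_i=\pm1$ at mutual distances at
least $R\ge C$, and let the constants depend on $n$. The states within
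$Ce^{-cR}$ of the ground energy contain a subspace that transforms as $n$
spins $1/2$. For $n=2$ and a connected doped lattice, the energy $J_{\rm eff}$
of the lowest triplet relative to the lowest singlet obeys
\begin{equation}
0<-q_1q_2J_{\rm eff}\le Ce^{-cR}.
\label{resD}
\end{equation}

The idea is to pin the spins in $D$ with a strong staggered field, to insert
the impurity while they are pinned, and then to release them. Choose the basis
$|0\rangle=|{\uparrow}\rangle$, $|1\rangle=|{\downarrow}\rangle$ on $A$, and
$|0\rangle=|{\downarrow}\rangle$, $|1\rangle=-|{\uparrow}\rangle$ on $B$. Then
\[
2\Pi_{xy}=(|00\rangle+|11\rangle)(\langle00|+\langle11|),\qquad
n_x=\tfrac12-\epsilon_xS^z_x,\qquad T_x=\epsilon_xS^+_x
\]
all have non-negative matrix elements. The Hamiltonians we use are
\begin{equation}
{\cal H}=(1-s)H+sH'+hN+\lambda n_x,\qquad N=\sum_{v\in D}n_v .
\label{path}
\end{equation}
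The last term is a probe at one site $x\notin D$, with
$0\le\lambda\le\Delta/4$. It is absent unless mentioned. We follow a path with
three legs: $h$ rises from $0$ to a constant $h_*$ at $s=0$, then $s$ rises to
$1$, and then $h$ returns to $0$. On the last leg the vacant spins are
decoupled and are dropped. Let $\psi$ be the non-negative ground state.
Brackets denote imaginary-time-ordered expectations in $\psi$, and a semicolon
denotes the connected part. For space-time points $a,b$ we put
\[
G(a,b)=\av{T_aT_b^\dagger}\ge0,\qquad g=\sqrt G,\qquad m_x=\av{1-2n_x}.
\]

We first derive correlation inequalities from the theory of stable
polynomials. This tool is known from the exclusion process~\cite{bbl}, and we
were guided by its use for the Heisenberg ferromagnet~\cite{openai}. A
polynomial is {\em stable} if it is identically zero or has no zero with all
variables in the upper half plane. We encode an operator in a polynomial as
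follows. An incoming index on $A$ or an outgoing index on $B$ carries a factor
$z$ when it equals $1$. The other two kinds of index carry a factor $-\zeta$.
Each index has its own variable.

Contracting an outgoing index with an incoming one on the same site sends
$P_0+P_1z-P_2\zeta-P_3z\zeta$ to $P_0+P_3$. This preserves stability. Indeed,
the Lieb--Sokal lemma~\cite{ls} says that $P-\partial_zQ$ is stable whenever
$P+\zeta Q$ is stable and affine in $z$, and we may then set $z=0$. For
$t>0$ the operator $1+2t\Pi$ has the polynomial
\[
(1-z_1\zeta_1)(1-z_2\zeta_2)+t(1-z_1\zeta_2)(1-z_2\zeta_1).
\]
At a zero, the cross ratio of the pairs $z_1,z_2$ and $1/\zeta_1,1/\zeta_2$
equals $-t$, so the two pairs interlace on a circle. This is impossible when
they lie in opposite half planes, so the polynomial is stable. So are the
polynomials of $e^{tn}$, $n$, $1-n$ and of any basis vector. A source for $T$
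or $T^\dagger$ is an identity operator with one extra index that inserts $T$
or $T^\dagger$. Its polynomial is $1-z(\zeta+\zeta')$ or $1-(z+z')\zeta$, which
is again stable. By Trotter's formula and Hurwitz's theorem, ground state
expectations built from these pieces are stable.

We may also cut a world line at a point, leaving two indices uncontracted. The
coefficients of $1,z,-\zeta,-z\zeta$ then insert $1-n,T^\dagger,T,n$ at that
point. With two free indices of each kind, conservation of $S^z_{\rm tot}$
gives a polynomial
\[
P=p_0-\sum_{i,j=1}^2p_{ij}z_i\zeta_j+p_2z_1z_2\zeta_1\zeta_2
\]
with non-negative coefficients. A real stable polynomial that is affine in
each variable obeys
$\partial_{z_1}P\,\partial_{\zeta_1}P\ge P\,\partial_{z_1}\partial_{\zeta_1}P$
at real points~\cite{branden}. Here this reads
$p_{12}p_{21}t+(p_0-p_{22}t)(p_{11}-p_2t)\ge0$ for all real $t$. The
discriminant gives $|\sqrt{p_0p_2}-\sqrt{p_{11}p_{22}}|\le\sqrt{p_{12}p_{21}}$,
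and hence
\begin{equation}
|p_0p_2-p_{11}p_{22}|\le\sqrt{p_{12}p_{21}}\,
\big(\sqrt{p_0p_2}+\sqrt{p_{11}p_{22}}\big).
\label{tri}
\end{equation}
With two cuts, the last factor is at most $1/2$. With two sources and one cut,
it is at most $g(a,b)$ by the Schwarz inequality. Therefore
\begin{align}
|\av{n_a;n_b}|&\le\tfrac12\,g(a,b)g(b,a),\label{nn}\\
|\av{T_aT_b^\dagger;n_e}|&\le g(a,b)g(a,e)g(e,b).\label{ttn}
\end{align}
For a bond insertion, with $w,w'$ running over the two ends of the bond, we
have at $\lambda=0$
\begin{equation}
|\av{T_aT_b^\dagger;\Pi_{yy'}}|\le C\sum_{w,w'}
\big[g(a,b)g(a,w)g(w',b)+G(a,w)G(w',b)\big].
\label{ttp}
\end{equation}
To see this, write
$2\Pi_{yy'}=1-n_y+n_{y'}-2(1-n_y)n_{y'}+T_yT_{y'}^\dagger+T_{y'}T_y^\dagger$.
The last two terms are bounded by (\ref{tri}) with four sources, using
$\sqrt{p_0p_2}\le\sqrt{p_{11}p_{22}}+\sqrt{p_{12}p_{21}}$. For
$(1-n_y)n_{y'}$, apply (\ref{tri}) with two sources, a cut at $y'$ and the
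projector $1-n_y$ inserted. Then divide by $\av{1-n_y}$, which is at least
$1/2$ by Eq.~(\ref{ward}) below, and use (\ref{ttn}) for the remainder.

Next we show that the gap stays open as long as the field is on. We use the
quantum Lee--Yang theorem~\cite{sf}: for real non-negative couplings,
${\rm Tr}\exp[-\beta(H+\sum_yh_yn_y)]\ne0$ when all ${\rm Re}\,h_y>0$. By
Hurwitz's theorem, $Z_\beta(h)={\rm Tr}\,e^{-\beta{\cal H}}$ has no zero for
${\rm Re}\,h>0$. Zero-free regions were first used to bound gaps by Penrose
and Lebowitz~\cite{pl}, and quantum gap bounds are known for a field acting on
every site~\cite{rt,bglw}. Our field acts only on $D$, and we need the
following statement. At fixed $s$ and $\lambda$, if the gap is at least
$\Gamma$ for $h_1\le h\le2h_1$, then for all $h>0$
\begin{equation}
{\rm gap}(h)\ge c\,\Gamma\min(h/h_1,h_1/h).
\label{prop}
\end{equation}

For the proof, note that the functions $-\beta^{-1}\ln Z_\beta(h)$ are analytic
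in the right half plane and their real parts are bounded below. They converge
on the real axis as $\beta\to\infty$, so by Vitali's theorem they converge
everywhere to an analytic function $E(h)$. Since $Z_\beta$ is a sum of
exponentials with positive coefficients, ${\rm Re}\,E(h)$ is the smallest real
part of an eigenvalue. Let $M$ be the dimension of the Hilbert space. Then
$f=Z_\beta e^{\beta E}-1$ satisfies $|f|\le2M$ in the half plane and
$|f|\le Me^{-\beta\Gamma}$ on $[h_1,2h_1]$. The function
\[
U(h)=\int_1^2dt\,\ln\left|\frac{h+th_1}{h-th_1}\right|
\]
is bounded by an absolute constant, is harmonic off that segment, and vanishes
on the imaginary axis. The maximum principle gives
$\ln|f|\le\ln2M-c\beta\Gamma U$. For real $h$ we have
$f\ge e^{-\beta\,{\rm gap}(h)}$ and $U\ge\min(h/h_1,h_1/h)$. Letting
$\beta\to\infty$ removes $M$ and proves (\ref{prop}).

At $s=0$ the gap is at least $\Delta/2$ for $h\le\Delta/4K$. By (\ref{prop}) it
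is at least $c/h$ for large $h$. We now check that inserting the impurity
changes it by much less. Let $V$ be the sum of the bond terms touching $D$.
Split it as $V=\sum_{k=-2}^2V_k$ with $[N,V_k]=kV_k$, and put
$W=\sum_{k\ne0}V_k/kh$. With ${\cal H}_{\rm out}={\cal H}-V-hN$,
\[
e^W{\cal H}e^{-W}=hN+{\cal H}_{\rm out}+V_0+[W,{\cal H}_{\rm out}+V_0]
+\tfrac12[W,V-V_0]+O(h^{-2}).
\]
The error is uniform in the system size, because only boundedly many terms
fail to commute with $W$. The block $N\ge1$ lies at least $h-C$ above the
bottom of the block $N=0$, and the coupling between them is $O(1/h)$. Up to
$O(h^{-2})$, the low levels are therefore those of
\[
{\cal H}_{\rm out}+V_0-V_{-1}V_1/h-V_{-2}V_2/2h
\]
restricted to $N=0$. Bonds inside $D$ enter only through $V_0$ and $V_{\pm2}$,
and they contribute multiples of the identity. So $\min({\rm gap},1)$ depends
on $s$ only at order $h^{-2}$. We fix $h_*$ so large that this is less than
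half of $c/h$ on $[h_*,2h_*]$, and apply (\ref{prop}) again at $s=1$. The
result is
\begin{equation}
{\rm gap}\ge c\ \ \text{on the first two legs},\qquad
{\rm gap}\ge ch\ \ \text{on the last leg}.
\label{gaps}
\end{equation}
By continuity $S^z_{\rm tot}$ never changes along the path. On the last leg
the non-vacant spins thus have $S^z_{\rm tot}=q/2$, which is the sector of
$|00\ldots0\rangle$.

We can now prove that the spin is confined. Define
\[
u_\alpha=\sum_{v\in D}\int d\tau\,e^{\alpha\tau}G((x,0),(v,\tau)).
\]
Since ${\cal H}$ is real, $G((v,\tau),(x,0))=G((x,0),(v,-\tau))$. At
$\lambda=0$ we have $[{\cal H},S^+_{\rm tot}]=-h\sum_{v\in D}T_v$. This
identity and its adjoint express $S^\pm_{\rm tot}\psi$ through the resolvent.
Inserting them into $m_x=\av{[S^+_{\rm tot},T_x^\dagger]}$ gives the Ward
identity
\begin{equation}
m_x=hu_0\ge0\qquad(\lambda=0).
\label{ward}
\end{equation}
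A derivative with respect to $h$ or $s$ inserts a connected operator on $D$,
integrated over time. Equations (\ref{nn})--(\ref{ttp}) and the Schwarz
inequality therefore give
\begin{equation}
|\partial_hm_x|\le u_\alpha,\qquad
|\partial_hu_\alpha|\le C\kappa_\alpha u_\alpha,\qquad
|\partial_su_\alpha|\le C\kappa_\alpha u_\alpha,
\label{diff}
\end{equation}
the last at $\lambda=0$, where
\[
\kappa_\alpha=\max_{v,w\in D}\int d\tau\,e^{\alpha\tau/2}g((w,0),(v,\tau)).
\]
Here $0\le\alpha\le\omega$, and $\omega$ is the lowest excitation energy with
$S^z_{\rm tot}$ raised by one. This restriction ensures $e^{\alpha\tau}G\le1$,
so the second term of (\ref{ttp}) is also controlled by $\kappa_\alpha$.

A gap $c$ implies $G((x,0),(v,\tau))\le Ce^{-c(r+|\tau|)}$ by the exponential
clustering theorem~\cite{ns}. Hence $u_0\le Ce^{-cr}$ at the start of the last
leg. Along that leg $\kappa_0\le C/h$ by (\ref{gaps}). Integrating
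(\ref{diff}) gives $u_0\le Ch^{-p}e^{-cr}$ with a constant exponent $p>0$,
uniformly in $\lambda$. At $h=h_*$, Eq.~(\ref{ward}) and the gap give
$m_x\le C(e^{-cr}+\lambda)$. Integrating $\partial_hm_x$ we find
\begin{equation}
m_x(h,\lambda)\le C\big(\lambda+h^{-p}e^{-cr}\big),\qquad 0<h\le h_*.
\label{mx}
\end{equation}
Releasing the field thus costs only a power of $h$, and leaves the decay rate
intact.

Let $E(h,\lambda)$ be the ground energy on the last leg. Since
$\partial_\lambda E=(1-m_x)/2$ and $E(h,0)\ge E'$,
\[
E(h,\lambda)\ge E'+\lambda/2-C\lambda\big(\lambda+h^{-p}e^{-cr}\big).
\]
On the other hand, a state $\chi$ of mean energy at most $E'+\eta$ is a trial
state, so $E(h,\lambda)\le E'+\eta+Kh+\lambda\av{n_x}_\chi$. Choosing $h$ of
order $e^{-cr/(p+1)}$ and reducing $c$, we obtain
\[
\epsilon_x\av{S^z_x}_\chi\le(\eta+Ce^{-cr})/\lambda+C\lambda .
\]
We optimize over $\lambda$, the bound being trivial if the optimum exceeds
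$\Delta/4$. Rotating $\chi$ then proves (A).

To prove (B) we must exclude further, nearly free spins around the impurity.
We first show that on the last leg
\begin{equation}
\|S^+_{\rm tot}\psi\|\le\tfrac12\qquad\text{for }0<h\le h_0,
\label{hw}
\end{equation}
with a constant $h_0>0$. We use the valence bond basis~\cite{lda}. A diagram
$d$ is a set of disjoint $A$--$B$ pairs, and its unpaired sites are called
free. The vector $|d\rangle$ has $|00\rangle+|11\rangle$ on each pair and
$|0\rangle$ on each free site. If $F$ sites of $B$ are free, then $F+q$ sites
of $A$ are free. The operator $1-n_v$ frees $v$ and its partner. The operator
$2\Pi_{xy}$ multiplies $|d\rangle$ by $2$ if $x$ and $y$ are paired, and
otherwise pairs them. In that case two former partners become paired, and a
single former partner becomes free. If $x$ and $y$ were both free, $F$ drops
by one, and we call the move an annihilation.

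Thus $-{\cal H}$ acts on diagrams by a matrix ${\cal L}$ with non-negative
off-diagonal entries. Its Perron--Frobenius eigenvector gives a non-negative
eigenvector of ${\cal H}$, so $\psi=\sum_dc_d|d\rangle$ with $c_d\ge0$. The
numbers $\av{\psi|d}>0$ form a left eigenvector. Consequently
$\mu(d)=c_d\av{\psi|d}$ is a stationary probability distribution for the
Markov chain with rates ${\cal L}_{d'd}\av{\psi|d'}/\av{\psi|d}$. The overlap
of two diagrams is $2$ to the number of closed loops. Inserting $2\Pi_{xy}$
therefore multiplies $\av{\psi|d}$ by a factor in $[1/2,2]$, and inserting
$1-n_v$ multiplies it by a factor in $[1/2,1]$. It follows that bond moves
have rates in $[J_0/4,1]$, that field moves have rates at most $h$, and that
$\mu(x\text{ is free})\le m_x$.

Only field moves increase $F$. By stationarity, annihilations occur at a mean
rate at most $Kh$. Let $B_\rho$ be the connected set of non-vacant sites
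within distance $\rho$ of $D$, and suppose it contains free sites of both
sublattices. Take a shortest path $x_0,\ldots,x_{2k+1}$ in $B_\rho$ between two
such sites. Its interior has no free site. Perform the moves on
$x_1x_2,x_3x_4,\ldots$, skipping pairs already present, and then those on
$x_0x_1,x_2x_3,\ldots$. This carries the free site along the path and ends in
an annihilation. Only moves touching the path or its current partners can
interfere, and their total rate is bounded in terms of $\rho$. So an
annihilation occurs within unit time with probability at least some
$c_\rho>0$. The supposed event therefore has probability at most $Kh/c_\rho$.
When it fails, $F$ is at most the number of free sites outside $B_\rho$. Hence
\begin{equation}
\sum_d\mu(d)F(d)\le|B_\rho|Kh/c_\rho+\sum_{x\notin B_\rho}m_x .
\label{F}
\end{equation}
By (A) with $\eta=Kh$, and by (\ref{mx}), $m_x$ is at most $C$ times the
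smaller of $\sqrt h+e^{-cr}$ and $h^{-p}e^{-cr}$. Splitting the last sum at
$r=C\ln(1/h)$ bounds it by $Ce^{-c\rho}+C\sqrt h\ln^\nu(1/h)$ for small $h$. We
choose first $\rho$ and then $h_0$ so that the right side of (\ref{F}) is at
most $1/4$. Finally, total spin operators annihilate the pairs, so
\[
S^-_{\rm tot}S^+_{\rm tot}|d\rangle=F|d\rangle
-\sum_{{\rm free}\ x\in A}\ \sum_{{\rm free}\ y\in B}T_x^\dagger T_y|d\rangle .
\]
The subtracted vector is non-negative. Thus $\|S^+_{\rm tot}\psi\|^2$ is at
most the mean of $F$, which proves (\ref{hw}).

Let $\Phi$ be the lowest state with $S^z_{\rm tot}=q/2+1$. It is
non-degenerate and positive, with excitation energy $\omega(h)$. Put
$\varphi_v=\av{\Phi|T_v|\psi}\ge0$. In (\ref{ttn}) take $a=(y,-\tau)$,
$b=(y,\tau)$ and $e=(v,0)$, where $y\in B$ so that $\varphi_y>0$. Letting
$\tau\to\infty$ gives $|\av{n_v}_\Phi-\av{n_v}_\psi|\le\varphi_v$. The matrix
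element of $[{\cal H},S^+_{\rm tot}]$ gives
$h\sum_{v\in D}\varphi_v=-\omega\av{\Phi|S^+_{\rm tot}|\psi}$. With (\ref{hw})
and the Hellmann--Feynman theorem we obtain
\begin{equation}
|\omega'(h)|\le\sum_{v\in D}\varphi_v\le\frac{\omega(h)}{2h},
\qquad 0<h\le h_0 .
\end{equation}
Since $\omega(h_0)\ge ch_0$, this implies $\omega(h)\ge c\sqrt{hh_0}$. But also
$|\omega(h)-\omega(0)|\le Kh$. Taking $h$ to be a small constant shows that
$\omega(0)\ge c$. Together with (\ref{gaps}) this gives $\omega\ge c$ on the
whole path.

It remains to bound the excitations with $S^z_{\rm tot}=q/2$ at $h=0$. Let
${\cal A}$ prescribe the values of some spins at time $0$, and ${\cal B}$ those
of some spins at time $\tau>0$. Insert these projectors, and cut at $(i,0)$
and $(j,\tau)$. One of $p_{12},p_{21}$ is at most $e^{-\omega\tau}$ and the
other is at most $1$, so (\ref{tri}) gives
\[
\av{{\cal A}{\cal B}}\av{{\cal A}n_i\,{\cal B}n_j}
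-\av{{\cal A}n_i\,{\cal B}}\av{{\cal A}\,{\cal B}n_j}=O(e^{-\omega\tau/2}).
\]
Induction on the number of prescribed spins yields
$\av{{\cal A};{\cal B}}=O(e^{-\omega\tau/2})$, with a prefactor that may depend
on the system size. Now prescribe all the spins. Since $\psi$ is strictly
positive in its sector, every matrix element of
$e^{-\tau(H'-E')}-|\psi\rangle\langle\psi|$ in that sector is
$O(e^{-\omega\tau/2})$. The gap in the sector is therefore at least $\omega/2$.
Every multiplet of spin at least $q/2$ has a member there, which proves (B).

Result (C) follows quickly. Since $\omega\ge c$, we have
$\kappa_\alpha\le C/\alpha$ on the whole path for small $\alpha>0$. By
(\ref{diff}), $u_\alpha$ never exceeds $C_\alpha$ times its value in the host.
The same holds for $u_0$ on the first two legs, where $\kappa_0\le C$. In the
host $G$ is even in time, so $u_0\le u_\alpha$ there. Equations (\ref{ward})
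and (\ref{diff}) then give
\[
0\le m_x(0)\le h_*u_0(h_*)+h_*\sup_hu_\alpha\le C_\alpha u_\alpha^{\rm host},
\]
which is (\ref{resC}) by the rotation invariance of the host.

We turn to the interaction between moments. Switch on $n$ impurities together
along the three legs. The proof of (\ref{gaps}) did not use the connectivity
of $D$, so it applies to their union. Let $\psi_0$ and $E_0$ be the ground
state and energy of the host. At each point of the path, let $H_i$, $\psi_i$
and $E_0+e_i$ be the Hamiltonian, ground state and ground energy with impurity
$i$ alone. By (\ref{gaps}) and (B), $\psi_i$ has a gap $c$ among the states
with the same $S^z_{\rm tot}$ and, on the last leg, the same state of the
vacant spins. Hence there is an operator $L_i$, supported within distance
$R/4$ of $D_i$, such that
\begin{equation}
\|L_i\|\le C,\qquad\|L_i\psi_0-\psi_i\|\le Ce^{-cR}.
\label{L}
\end{equation}
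This is the construction of De Roeck and Sch\"utz~\cite{drs}. Divide the path
into boundedly many steps $k$, with successive ground states overlapping by at
least $1/2$. At each step average
$e^{it({\cal H}_{k+1}-E_{k+1})}e^{-it({\cal H}_k-E_k)}$ over a Gaussian in $t$
of variance $R$. This projects on the new ground state up to $e^{-cR}$, and
the Lieb--Robinson bound localizes it with the same accuracy. Only the gap in
the conserved sector is used.

The vector $(H_i-E_0-e_i)^2L_i\psi_0$ is obtained from $\psi_0$ by local
commutators, so its norm is polynomial in $R$. Taking its inner product with
$L_i\psi_0-\psi_i$ shows that $\|(H_i-E_0-e_i)L_i\psi_0\|\le Ce^{-cR}$. The
$L_i$ have well separated supports, and $\psi_0$ clusters exponentially.
Therefore $L_1\cdots L_n\psi_0$ is, up to $\delta=Ce^{-cR}$, a normalized
eigenvector of the full Hamiltonian with eigenvalue $E_0+\sum_ie_i$. This
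number starts as the ground energy and varies continuously. It must stay
within $\delta$ of the ground energy while the gap exceeds $2\delta$, that is,
down to $h=C\delta$. The rest of the path changes all energies by at most
$C\delta$.

At $h=0$, rotating $L_i$ gives an operator with property (\ref{L}) for either
member of the $i$th doublet, because $\psi_0$ is a singlet. The resulting
$2^n$ products are orthonormal, have the ground energy, and transform as $n$
spins $1/2$, all up to $C\delta$. Project them on the energies within
$\sqrt\delta$ of the ground energy, and average this map over rotations. For
$R\ge C$ the result is an injective map that commutes with rotations. This
proves the first part of (D), and for $n=2$ it gives
$|J_{\rm eff}|\le Ce^{-cR}$. The sign in (\ref{resD}) follows because the
ground multiplet has spin $|q_1+q_2|/2$~\cite{lm}.

We now apply these results to the dimerized chain of Ref.~\cite{ng}, with
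alternating couplings $J_w<J_s$. Here the hypothesis on the host can be
verified. An even open chain that ends in strong bonds maps to the
continuous-time random cluster model with cluster weight $4$ and free
boundaries~\cite{an}. The ratio of bridge rate to cut rate is $4J_w/J_s$, and
$G$ is bounded by the probability that two points are connected. Duminil-Copin,
Li and Manolescu~\cite{dlm} proved that this probability decays exponentially
whenever the ratio is below $4$. Their infinite-volume bound also holds for
finite free domains, by monotonicity. Hence $\omega\ge c$ uniformly in the
length. The last step in the proof of (B), which used only $\omega$, turns
this into a full gap.

A Zn atom cuts such a chain into an even piece and an odd piece. The odd piece
is a gapped chain with a vacancy at one end. A Si-induced domain wall is
obtained from a host made of two gapped chains and some isolated dimers. We
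vacate one dimer spin and join the others into a wall, with any bounded width
and any couplings in $[J_0,1]$. In both cases $q=1$. Thus, for every non-zero
dimerization, the vacancy and the wall each bind exactly one spin $1/2$, with
a gap above it and an exponentially decaying profile. For two distant walls
$q_1q_2=-1$, so their exchange is antiferromagnetic.

The same conclusions hold for coupled chains, bilayers and even-leg ladders
whenever the pure system is gapped. For the two-leg ladder one takes $D$ to
consist of the vacancy, its two leg neighbours and the three sites facing
them. At isotropic coupling the ladder gap, known numerically~\cite{wns}, is
our only input. Equation (\ref{resD}) then gives the sign rule used in
Refs.~\cite{ng,sigrist}, and an exponential bound on the exchange, without
expanding in the coupling to the host. More generally, (A) shows that no
gapped unfrustrated Heisenberg magnet can expel the spin released by a
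vacancy.

Some questions are left open. We have treated the lattice distortion as frozen
and have excluded frustrating exchange, which is present in real CuGeO$_3$.
For $n\ge2$ we have not excluded further low-lying states beyond the $2^n$
constructed above. Our constants depend on $n$, so we do not obtain the
magnetic order at finite concentration. The three-leg ladder is gapless and
lies outside the present method.

\end{document}
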